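\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dl}{\delta_{\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}

\title{Hitting times for vertex-minor universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that with high probability, for all
$k\leq(1-\varepsilon)\sqrt{2n\log_{2}3}$ simultaneously, the random graph
process becomes $k$-vertex-minor universal at the very step at which its
minimum degree reaches $k-1$. The range of $k$ is asymptotically best
possible, and a conjecture of Ascoli, Frederickson, Frederickson, McFarland
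and Post follows.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with $n$ vertices. \emph{Local complementation} at a
vertex $v$ replaces the subgraph induced by the neighbors of $v$ with its
complement. A \emph{vertex-minor} of $G$ is a graph obtained from $G$ by local
complementations and vertex deletions; the remaining vertices keep their
names. For $k\leq n$, we say $G$ is \emph{$k$-vertex-minor universal}, or
simply \emph{$k$-universal}, if every graph on every $k$-element subset of
$V(G)$ is a vertex-minor of $G$. This property is inherited by smaller values
of $k$, and we let $u(G)$ denote the largest $k$ for which it holds.

The notion comes from quantum networks. Bravyi, Sharma, Szegedy and de Wolf
\cite{BSSW} studied states from which any prescribed pairs of parties can
extract entanglement by local operations. Claudet, Mhalla and Perdrix
\cite{CMP} introduced universal graphs as a source of such states, and showed
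that $O(k^{4}\log k)$ vertices suffice. Cautr\`{e}s, Claudet, Mhalla, Perdrix,
Savin and Thomass\'{e} \cite{CC} found $k$-universal graphs with $O(k^{2})$
vertices and $O(k^{3}\log k)$ edges. Ascoli, Frederickson, Frederickson,
McFarland and Post \cite{AF} proved that the random graph $G(n,1/2)$ is
$\Omega(\sqrt{n})$-universal \emph{with high probability}, i.e., with
probability tending to $1$ as $n\rightarrow\infty$. They conjectured that
$G(n,p)$ and $G(n,1-p)$ are $\Omega(p\sqrt{n})$-universal with high
probability whenever $\omega(1/\sqrt{n})=p\leq1/2$. Chao and Xu \cite{CX}
confirmed this up to a logarithmic factor, for $p=\Omega(\log n/\sqrt{n})$.

There are two simple obstructions to universality. The \emph{local minimum
degree} $\dl(G)$ is the least vertex degree in any graph obtained from $G$ by
local complementations. It cannot exceed the minimum degree $\delta(G)$.
Throughout the paper we write
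\[
\kappa=\sqrt{2n\log_{2}3}.
\]

\begin{proposition}
\label{upper}(Cf.\ \cite{CMP}.) Every graph satisfies
$u(G)\leq\min\{\dl(G)+1,\kappa+3\}$.
\end{proposition}

The first bound resembles the bound on connectivity given by minimum degree.
Bollob\'{a}s and Thomason \cite{BT} showed that in random graphs the latter
bound is attained exactly. Is the same true of universality? If so, for how
long? To answer these questions we use the \emph{random graph process}
$G_{0},G_{1},\ldots,G_{N}$, in which the $N=\binom{n}{2}$ possible edges are
inserted one at a time, in a uniformly random order.

\begin{theorem}
\label{main}Fix $\varepsilon\in(0,1)$. With high probability both of the
following hold.

\begin{enumerate}
\item For every $t\leq(1-\varepsilon)\kappa n/2$, we have
$u(G_{t})=\delta(G_{t})+1$.

\item For every $t\leq N$, we have
$u(G_{t})\geq\min\{\dl(G_{t})+1,\lfloor(1-\varepsilon)\kappa\rfloor\}$.
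\end{enumerate}
\end{theorem}

As $G(n,p)$ is $G_{t}$ for an independent binomial $t$, Theorem \ref{main}
applies to $G(n,p)$ for every $p$. Here are three consequences. The first
locates the threshold for each fixed $k$, far below the range considered in
\cite{AF,CX}. The second contains the conjecture of \cite{AF}, and the third
removes the logarithm from the edge count of \cite{CC}.

\begin{corollary}
\label{threshold}Fix $k\geq2$ and a real number $a$, and let
$np=\ln n+(k-2)\ln\ln n+a$. Then the probability that $G(n,p)$ is
$k$-universal tends to $\exp(-e^{-a}/(k-2)!)$.
\end{corollary}

\begin{corollary}
\label{conj}If $1/\sqrt{n}\leq p\leq1/2$ then with high probability $G(n,p)$
and $G(n,1-p)$ are $\Omega(\sqrt{n})$-universal.
\end{corollary}

\begin{corollary}
\label{edges}The least number of edges in a $k$-universal graph is
\[
(1+o(1))\frac{k^{3}}{4\log_{2}3}.
\]
\end{corollary}

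An exact result must deal with sets that are barely attached to the rest of
the graph. For instance, a set of $\delta(G)+1$ vertices may contain a vertex
and all but one of its neighbors, or even all of them. We handle such sets
using the \emph{cut-rank} $\rho(S)$, the rank over $GF(2)$ of the submatrix of
the adjacency matrix with rows in $S$ and columns outside $S$.

\begin{definition}
A set $U\subseteq V(G)$ is \emph{$h$-linked} if $\rho(S)\geq\rho(U)$ whenever
$U\subseteq S$ and $|S|\leq h$.
\end{definition}

This is the kind of condition that appears in Oum's linking theorem for
cut-rank \cite{O}. The next theorem shows that it is sufficient in any graph
with a little randomness. It applies, for example, to an arbitrary graph in
which every adjacency has been reversed independently with probability $d/n$.

\begin{theorem}
\label{linked}Fix $\varepsilon\in(0,1)$ and $C\geq1$. Let $d=d(n)\rightarrow
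\infty$ with $d\leq\sqrt{n}$, and let $h=n/\sqrt{d}$. Suppose the edges of $G$
are present independently, with probabilities in $[d/n,1-d/n]$. Then with
probability $1-n^{-\omega(1)}$ the following holds. If $U$ is $h$-linked and
$\rho(U)=|U|\leq\min\{Cd,(1-\varepsilon)\kappa\}$, then every graph on $U$ is
a vertex-minor of $G$.
\end{theorem}

We actually prove a stronger statement, Theorem \ref{lagr}, which allows
$\rho(U)<|U|$. Section \ref{sec:minors} describes vertex-minors using
transversals of the isotropic matroid. In Sections \ref{sec:words} and
\ref{sec:family} we show that a linked set has a large family of well-behaved
transversals. In Section \ref{sec:steer} these are steered toward a prescribed
minor, one vertex at a time. Like Ascoli et al.\ \cite{AF}, we use the second
moment method on the possible ways to remove vertices. In a sparse graph the
resulting estimate is too weak for a union bound, so we arrange to repeat the
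experiment many times independently. Theorem \ref{main} and its corollaries
are deduced in Sections \ref{sec:process} and \ref{sec:cons}.

\section{Transversals and vertex-minors}
\label{sec:minors}

In this section $G$ is any simple graph, with vertex-set $V$ and adjacency
matrix $A$. All linear algebra is over $GF(2)$.

\subsection{Words and Lagrangians}

The \emph{isotropic matroid} of $G$ \cite{T} is represented by the matrix
$(I\;\;A\;\;I+A)$. The three columns corresponding to a vertex $v$ are denoted
$\phi(v)$, $\chi(v)$ and $\psi(v)$. A vector $x\in GF(2)^{V}$ \emph{satisfies}
a column if it is orthogonal to that column, and otherwise it \emph{violates}
the column. Thus the three columns at $v$ impose the conditions $x_{v}=0$,
$(Ax)_{v}=0$ and $x_{v}=(Ax)_{v}$, respectively. A \emph{transversal} of
$W\subseteq V$ is a choice $T$ of one column at each vertex of $W$. We write
$K(T)$ for the space of vectors that satisfy every element of $T$. Notice that
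$T$ is independent in the matroid if and only if $\dim K(T)=|V-W|$.

The \emph{word} of $x$ is the function $\hat{x}:V\rightarrow GF(2)^{2}$ given
by $\hat{x}(v)=(x_{v},(Ax)_{v})$. We write $|x|$ for the size of the support
of $x$, and $w(x)$ for the size of the support of $\hat{x}$. H\o yer, Mhalla
and Perdrix \cite{HMP} showed that
\[
\dl(G)+1=\min_{x\neq0}w(x).
\]
Let $P(S)$ be the space of vectors whose words vanish outside $S$. Then
$\dim P(S)=|S|-\rho(S)$.

The space of functions $S\rightarrow GF(2)^{2}$ carries the nondegenerate
alternating form $\langle a,b\rangle=\sum_{v\in S}\det(a(v),b(v))$. A
\emph{Lagrangian on $S$} is a subspace that equals its own orthogonal
complement; its dimension is $|S|$. These are Bouchet's isotropic systems
\cite{B1}. There are $\prod_{i=1}^{|S|}(2^{i}+1)$ of them. The words of $G$
form a Lagrangian $L(G)$ on $V$.

\begin{lemma}
\label{reduce}If $L$ is a Lagrangian on $V$ and $L^{\prime}$ is a Lagrangian
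on $V-U$, then $\{a|_{U}:a\in L,\ a|_{V-U}\in L^{\prime}\}$ is a Lagrangian on $U$.
\end{lemma}

\begin{proof}
The space is clearly self-orthogonal. Extend the elements of $L^{\prime}$ by
$0$ on $U$. The elements $a$ in question form $(L+L^{\prime})^{\perp}$, which
has dimension $|U|+\dim(L\cap L^{\prime})$. The kernel of restriction to $U$
is $L\cap L^{\prime}$.
\end{proof}

A column at $v$ confines $\hat{x}(v)$ to one of the three lines through the
origin of $GF(2)^{2}$. So each transversal $T$ of $V-U$ yields a Lagrangian
\[
\Lambda(T)=\{\hat{x}|_{U}:x\in K(T)\}.
\]
It follows that the nullity of $T$ is the dimension of
$\{x\in K(T):\hat{x}|_{U}=0\}$. Call two Lagrangians on $U$ \emph{similar} if
one is obtained from the other by applying an invertible linear map of
$GF(2)^{2}$ at each vertex.

\begin{theorem}
\label{bouchet}(\cite{B1,B2}) A graph $H$ with vertex-set $U\subseteq V$ is a
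vertex-minor of $G$ if and only if $\Lambda(T)$ is similar to $L(H)$ for some
transversal $T$ of $V-U$.
\end{theorem}

In matroid terms, $\Lambda(T)$ corresponds to the isotropic minor obtained by
contracting $T$; see \cite{T} and \cite[Section 1]{BrT}.

\begin{proof}
[Proof of Proposition \ref{upper}]Suppose $x\neq0$, and $U$ consists of the
support of $\hat{x}$ and one more vertex $v$. Every $\Lambda(T)$ contains
$\hat{x}|_{U}$, which vanishes only at $v$. If the only edge of $H$ is
$vv^{\prime}$, then a word of $H$ that vanishes at $v$ also vanishes at
$v^{\prime}$. So $H$ is not a vertex-minor, and $u(G)\leq w(x)$. Also, if $G$
is $k$-universal then Theorem \ref{bouchet} gives $2^{k(k-1)/2}\leq
3^{n-k}6^{k}$. That is, $k(k-3)\leq\kappa^{2}$.
\end{proof}

\subsection{Choosing and changing transversals}

\begin{lemma}
\label{rado}Suppose $U$ is $h$-linked, $U\subseteq S$ and $|S|\leq h$. Then
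$S-U$ has a transversal $T$ with $K(T)\cap P(S)=P(U)$.
\end{lemma}

\begin{proof}
Regard the columns as linear functionals on $P(S)$. By the defect form of
Rado's theorem \cite[Section 11.2]{Ox}, the largest rank of a transversal of
$S-U$ is the minimum, over $Y\subseteq S-U$, of $|Y|$ plus the rank of the set
of all columns at vertices of $S-U-Y$. This quantity is
\[
|Y|+\dim P(S)-\dim P(U\cup Y)=\dim P(S)-|U|+\rho(U\cup Y),
\]
which is at least $\dim P(S)-\dim P(U)$. As every transversal of $S-U$ is
satisfied by $P(U)$, one of largest rank will do.
\end{proof}

\begin{lemma}
\label{toggle}Let $T$ be a transversal of $V-U$. Suppose $x\in K(T)$,
$\hat{x}|_{U}=0$ and $x_{v}=1$. Then interchanging $\chi(v)$ and $\psi(v)$
yields a transversal $T^{\prime}$ of smaller nullity.
\end{lemma}

\begin{proof}
Note that $v\notin U$ and $\phi(v)\notin T$. Suppose $y\in K(T^{\prime})$ and
$\hat{y}|_{U}=0$. All terms of $\langle\hat{x},\hat{y}\rangle=0$ vanish away
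from $v$, so $\hat{y}(v)$ is a multiple of $\hat{x}(v)$. Hence $y\in K(T)$. On
the other hand, $x\notin K(T^{\prime})$.
\end{proof}

If $M$ is a Lagrangian on $U$, let $K_{M}(T)=\{x\in K(T):\hat{x}|_{U}\in M\}$.
An independent transversal $T$ of $V-U$ has $\Lambda(T)=M$ if and only if
$\dim K_{M}(T)=|U|$. The next lemma is our way of increasing this dimension.

\begin{lemma}
\label{step}Let $T$ be an independent transversal of $V-U$ that contains
$\phi(z)$. Suppose the functional $x\mapsto(Ax)_{z}$ vanishes on $K_{M}(T)$
but not on $K(T)$. Then $\phi(z)$ may be replaced by $\chi(z)$ or $\psi(z)$ to
obtain an independent transversal $T^{\prime}$ with
$\dim K_{M}(T^{\prime})=\dim K_{M}(T)+1$.
\end{lemma}

\begin{proof}
Let $K^{\prime}=K(T-\phi(z))$. By hypothesis the map $x\mapsto\hat{x}(z)$
sends $K^{\prime}$ onto $GF(2)^{2}$, so both replacements give independent
transversals. Let $K^{\prime\prime}=\{x\in K^{\prime}:\hat{x}|_{U}\in M\}$. By
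Lemma \ref{reduce}, the image of $K^{\prime\prime}$ is a Lagrangian on
$\{z\}$, i.e., a line. It is not the line $x_{z}=0$, because $(Ax)_{z}$
vanishes on $K_{M}(T)$. So $K_{M}(T)$ is a hyperplane of $K^{\prime\prime}$,
and the column at $z$ that corresponds to this line gives
$K_{M}(T^{\prime})=K^{\prime\prime}$.
\end{proof}

\section{Words of a random graph}
\label{sec:words}

This section and the next two are devoted to the following result.

\begin{theorem}
\label{lagr}Let $\varepsilon$, $C$, $d$, $h$ and $G$ be as in Theorem
\ref{linked}. Then with probability $1-n^{-\omega(1)}$ the following holds.
Suppose $U$ is $h$-linked, $|U|\leq\min\{Cd,(1-\varepsilon)\kappa\}$, and $M$
is a Lagrangian on $U$ that contains $\hat{x}|_{U}$ for every $x\in P(U)$.
Then $M=\Lambda(T)$ for some transversal $T$ of $V-U$.
\end{theorem}

By Theorem \ref{bouchet}, the case $P(U)=0$ gives Theorem \ref{linked}.

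We begin by fixing constants. Let $\beta$ be the sum of $\alpha$ and the
binary entropy of $\alpha$, where $\alpha\in(0,1/4)$ is so small that
\begin{equation}
3^{\varepsilon-2\alpha}\geq2^{\beta+\alpha}. \label{alpha}
\end{equation}
Let $D=160C/\alpha$, $\zeta=2^{-Dd}$ and $\ell=2\lfloor\alpha d/20\rfloor$.
Choose a constant $\eta\in(0,1/4)$ such that for large $d$,
\begin{equation}
4^{Cd}(2\eta)^{\ell}\leq\zeta. \label{eta}
\end{equation}
Finally, let $c=\alpha\eta^{2}/2$ and $J=16^{\lceil50/c\rceil}$. We always
assume that $n$ is large. Note that $h=o(n)$, while $d$ and $n/d$ are both
$o(h)$. In particular, $V$ has $2^{o(n)}$ subsets of size $O(h)$.

Fix disjoint sets $Q,R\subseteq V$ of size $\lceil\alpha n\rceil$. Let
$\Omega$ be the set of transversals of $V$ that use $\phi$ at every vertex of
$R$ and at no vertex of $Q$. Two transversals are \emph{far} if they differ at
$\alpha n$ or more vertices. At most $2^{\beta n}$ transversals fail to be far
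from a given one. A vector $x$ is \emph{balanced} if
\[
\Bigl|\sum_{v\in Q}(-1)^{x_{v}}\Bigr|\leq\eta|Q|.
\]
Of course a balanced vector has $|x|>h$.

\begin{definition}
A vector \emph{nearly satisfies} $T\in\Omega$ if it violates at most $h$
elements of $T$. A pair $(x,x^{\prime})$ is \emph{exceptional} for
$(T,T^{\prime})$ if $x$ nearly satisfies $T$, $x^{\prime}$ nearly satisfies
$T^{\prime}$, and $x+x^{\prime}$ is not balanced. Two pairs $(x,x^{\prime})$
and $(y,y^{\prime})$ are \emph{separated} if $|x+y|>h$ or
$|x^{\prime}+y^{\prime}|>h$.
\end{definition}

\begin{lemma}
\label{basic}Fix $r$ and $\theta>0$. Let $|S|\leq h$, and let $A^{\prime}$ be
the adjacency matrix of $G-S$. Suppose every nontrivial linear combination of
$y_{1},\ldots,y_{r}\in GF(2)^{V-S}$ has more than $\theta h$ nonzero entries.
Then each value of $(A^{\prime}y_{1},\ldots,A^{\prime}y_{r})$ has probability
at most $2^{-rn+o(n)}$.
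\end{lemma}

\begin{proof}
Choose a set $S_{0}\subseteq V-S$ of $O(h)$ vertices that includes at least
$\theta h$ from the support of each nontrivial combination. Condition on all
edges except those between $S_{0}$ and $V-S-S_{0}$. The tuples
$((A^{\prime}y_{i})_{v})_{i\leq r}$ with $v\notin S\cup S_{0}$ are now
independent. Each nontrivial Fourier coefficient of such a tuple has absolute
value at most $(1-2d/n)^{\theta h}=o(1)$. So each tuple takes any given value
with probability $2^{-r}+o(1)$.
\end{proof}

Call a sequence $(x_{1},x_{1}^{\prime}),\ldots,(x_{m},x_{m}^{\prime})$
\emph{spreading} if for each $i$, at least one of $x_{i},x_{i}^{\prime}$ is at
Hamming distance more than $h/2$ from the span of
$\{x_{j},x_{j}^{\prime}:j<i\}$.

\begin{lemma}
\label{spread}Fix $m$, and let $T,T^{\prime}\in\Omega$ be far. The probability
that there is a spreading sequence of $m$ exceptional pairs for
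$(T,T^{\prime})$ is at most $2^{-cmn+o(n)}$.
\end{lemma}

\begin{proof}
Given such a sequence, let $\Sigma$ be the span of its $2m$ vectors. Start
with $S=\varnothing$. As long as some vector of $\Sigma$ has at least one and
at most $h/(4m)$ nonzero entries outside $S$, add its support to $S$. Each
addition enlarges the subspace of $\Sigma$ supported in $S$, so we finish with
$|S|\leq h/2$.

There are $2^{o(n)}$ choices for $S$, the restrictions of the $2m$ vectors to
$S$, and the sets of elements of $T$ or $T^{\prime}$ that they violate. Fix
these choices, and condition on the edges that meet $S$. Let
$y_{i},y_{i}^{\prime}$ be the restrictions of $x_{i},x_{i}^{\prime}$ to $V-S$.
At each vertex $v\notin S$, the words of $y_{i}$ and $y_{i}^{\prime}$ in $G-S$
are confined to known affine lines of $GF(2)^{2}$. If $v\in Q$, the two points
of such a line have different first coordinates. If $T$ and $T^{\prime}$
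differ at $v$, the two lines are not parallel.

We count the possibilities for these words, one pair at a time. Let $r_{i}$ be
the increase in dimension when $y_{i},y_{i}^{\prime}$ are added to the span of
the earlier restrictions. As the sequence is spreading, $r_{i}\in\{1,2\}$. We
claim that there are $O(2^{(r_{i}-c)n})$ possibilities for the $i$th pair of
words, given $r_{i}$ and the earlier words.

Given one word of the pair, there are at most $2^{(1-c)n}$ possibilities for
the other. This follows from Hoeffding's inequality, because
$x_{i}+x_{i}^{\prime}$ is not balanced. The claim follows if $r_{i}=2$. If
$r_{i}=1$ then one of $y_{i}$, $y_{i}^{\prime}$, $y_{i}+y_{i}^{\prime}$ is a
combination of earlier restrictions, so there are $O(1)$ possibilities for its
word. In the first two cases we use Hoeffding's inequality again. In the third
case both words are determined wherever $T$ and $T^{\prime}$ differ, which
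leaves at most $2^{(1-\alpha)n}$ possibilities. This verifies the claim.

Apply Lemma \ref{basic} to a basis selected from the restrictions. Each
possibility occurs with probability at most $2^{-(r_{1}+\cdots+r_{m})n+o(n)}$,
and the lemma follows.
\end{proof}

\begin{corollary}
\label{props}The following three properties hold with probability $1-n^{-\omega(1)}$.

\begin{itemize}
\item[(P1)] If $n/(2d)\leq|x|\leq2h$ then $(Ax)_{v}=1$ for at least
$\alpha n/4$ vertices $v\in Q$.

\item[(P2)] There are at most $2^{o(n)}|\Omega|$ pairs $(T,x)$ such that
$T\in\Omega$, $|x|>h$ and $x$ nearly satisfies $T$.

\item[(P3)] At most $2^{-cn/2}|\Omega|^{2}$ far pairs in $\Omega^{2}$ have an
exceptional pair $(x,x^{\prime})$ with $\max\{|x|,|x^{\prime}|\}>h$.
\end{itemize}

\noindent The next property holds with probability at least $1-2^{-40n}$.

\begin{itemize}
\item[(P4)] No far pair in $\Omega^{2}$ has more than $J$ pairwise separated
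exceptional pairs.
\end{itemize}
\end{corollary}

\begin{proof}
In (P1) there are $2^{o(n)}$ vectors $x$. For each of them the entries
$(Ax)_{v}$ with $v\in Q-\supp x$ are independent, and equal $1$ with
probability at least $(1-e^{-1})/2>0.3$. So Chernoff's inequality applies.

For each $T$ there are $2^{n+o(n)}$ possibilities for the word of a vector
that nearly satisfies $T$. By Lemma \ref{basic}, the expected number of pairs
in (P2) is at most $2^{o(n)}|\Omega|$. This expectation is exceeded by a
factor $2^{\sqrt{n}}$ with probability at most $2^{-\sqrt{n}}$. Similarly,
(P3) follows from Markov's inequality and Lemma \ref{spread} with $m=1$.

Now let $m=\lceil50/c\rceil$. With probability at least $1-2^{-40n}$, no far
pair has a spreading sequence of $m$ exceptional pairs. Take a maximal such
sequence, with span $\Sigma$. Both entries of every exceptional pair lie
within distance $h/2$ of $\Sigma$. So at most $|\Sigma|^{2}\leq J$ exceptional
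pairs can be pairwise separated.
\end{proof}

\section{Good families of transversals}
\label{sec:family}

Suppose $U\subseteq F\subseteq V$ and $|F|\leq h/2$. We write $P=P(U)$,
$Q^{\prime}=Q-F$ and $R^{\prime}=R-F$. A pair $(T,T^{\prime})$ of transversals
of $V-U$ is \emph{clean} if $x+x^{\prime}$ is balanced for every
$(x,x^{\prime})\in K(T)\times K(T^{\prime})$ outside $P\times P$.

\begin{definition}
A family $\mathcal{T}$ of transversals of $V-U$ is \emph{good} for $(U,F)$ if
it satisfies these conditions.

\begin{itemize}
\item[(G1)] Its members agree on $F-U$. They use $\phi$ at every vertex of
$R^{\prime}$ and at no vertex of $Q^{\prime}$.

\item[(G2)] Each $T\in\mathcal{T}$ is independent, and every vector of
$K(T)-P$ is balanced.

\item[(G3)] If $x$ violates at least one and at most $2\ell$ elements of
$T\in\mathcal{T}$, all at vertices of $Q^{\prime}$, then $|x|>h$.

\item[(G4)] $|\mathcal{T}|\geq3^{(1-2\alpha)n}$, and at most
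$2^{-cn/4}|\mathcal{T}|^{2}$ far pairs in $\mathcal{T}^{2}$ are not clean.
\end{itemize}
\end{definition}

Given (G1), let $T^{\ast}\in\Omega$ agree with $T$ outside $F$, use $\chi$ on
$F\cap Q$, and use $\phi$ on $F-Q$. The map $T\mapsto T^{\ast}$ preserves
distances, and every vector of $K(T)$ nearly satisfies $T^{\ast}$.

\begin{proposition}
\label{family}Suppose (P1)--(P3) hold, $U$ is $h$-linked and $|U|\leq Cd$.
Then there is a good family for $(U,F)$, for some $F$.
\end{proposition}

\begin{proof}
Start with $X=\varnothing$. Suppose there is a vector $x$ such that
$|x|\leq h$, $\supp x\not \subseteq U\cup X$, and $(Ax)_{v}=1$ for at most
$2\ell$ vertices $v$ of $Q$ outside $U\cup X\cup\supp x$. Then add $\supp x$
to $X$, and repeat.

We claim that $|X|$ never exceeds $n/d$. Otherwise, consider the first time it
does. Then $|X|\leq2h$, and at most $n/d+1$ vectors have been used. By
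averaging, some sum $y$ of these vectors has $|y|\geq|X|/2$. But the number of
$v\in Q$ with $(Ay)_{v}=1$ is at most
\[
|U|+|X|+2\ell(n/d+1)\leq\alpha n/5+o(n),
\]
contradicting (P1).

Let $S=U\cup X$ when the procedure stops. Choose a set $S^{\prime}\subseteq
V-S$ of at most $|S|$ vertices whose rows span the row space of the
$(V-S)\times S$ submatrix of $A$. Let $F=S\cup S^{\prime}$; then $|F|=o(h)$.
Let $\mathcal{T}_{0}$ consist of all transversals of $V-U$ that extend a fixed
transversal of $S-U$ given by Lemma \ref{rado}, use $\chi$ on $S^{\prime}$,
and behave as in (G1) on $Q^{\prime}\cup R^{\prime}$. Then
$|\mathcal{T}_{0}|\geq2^{-o(n)}|\Omega|$.

Suppose $|x|\leq h$ and $x$ violates at most $2\ell$ elements of
$T\in\mathcal{T}_{0}$, all at vertices of $Q^{\prime}$. As $T$ does not use
$\phi$ on $Q-S$ and the procedure has stopped, $\supp x\subseteq S$. Then $Ax$
vanishes on $S^{\prime}$, and hence on $V-S$. That is, $x\in P(S)$. Lemma
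\ref{rado} now tells us that $x\in P$, so $x$ violates nothing. This proves
(G3), and it also shows that every $x\in K(T)-P$ has $|x|>h$.

Consequently (P2) implies that at least half the members of $\mathcal{T}_{0}$
have $|K(T)|\leq2^{o(n)}$, and so have nullity $o(n)$. If
$T\in\mathcal{T}_{0}$ is dependent then some nonzero $x\in K(T)$ has
$\hat{x}|_{U}=0$. This vector is not in $P$, so $x_{v}=1$ for some
$v\notin F$. Lemma \ref{toggle} lowers the nullity without leaving
$\mathcal{T}_{0}$. It follows that half the members of $\mathcal{T}_{0}$ are
within distance $o(n)$ of independent members. Hence at least
$2^{-o(n)}|\Omega|$ members are independent.

If $x\in K(T)-P$ is not balanced then $(x,0)$ is exceptional for
$(T^{\ast},T^{\prime})$, for every $T^{\prime}\in\Omega$. At least half of
these pairs are far, so by (P3) there are at most $2^{1-cn/2}|\Omega|$ such
$T$. Let $\mathcal{T}$ consist of the other independent members of
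$\mathcal{T}_{0}$. Then (G2) holds, and
$|\mathcal{T}|\geq2^{-o(n)}|\Omega|\geq3^{(1-2\alpha)n}$. The rest of (G4)
follows from (P3).
\end{proof}

\section{Proof of Theorem \ref{lagr}}
\label{sec:steer}

Fix $U\subseteq F$ with $|F|\leq h/2$ and
$1\leq k=|U|\leq\min\{Cd,(1-\varepsilon)\kappa\}$, and fix a Lagrangian $M$ on
$U$. As
\begin{equation}
2^{k(k+3)/2}\leq3^{(1-\varepsilon)n}, \label{ksize}
\end{equation}
there are at most $9^{n}$ choices of $(U,F,M)$. Considering Corollary
\ref{props} and Proposition \ref{family}, it suffices to prove the following.

\begin{proposition}
\label{core}The probability that $M$ contains $\hat{x}|_{U}$ for every
$x\in P$, there is a good family for $(U,F)$, and no transversal $T$ has
$\Lambda(T)=M$, is at most $3\cdot2^{-20n}$.
\end{proposition}

\subsection{Hiding edges}

The indicator of each edge may be generated as the sum modulo $2$ of a Poisson
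variable of mean $d/n$ and an independent Bernoulli variable. This is possible
because $e^{-2d/n}\geq1-2d/n$. For $z\in R^{\prime}$, generate the Poisson
variables of the pairs $zv$ with $v\in Q^{\prime}$ by first choosing their
total, and then making that many independent uniform selections from
$Q^{\prime}$. Call $z$ \emph{available} if the total is at least $\ell$. In
that case hide the first $\ell$ selections, and let $b_{z}\in GF(2)^{V}$ be
the sum of the corresponding unit vectors. Reveal everything else.

Given the revealed information, the vectors $b_{z}$ are independent, and
\[
\mathbb{E}(-1)^{b_{z}\cdot x}=\Bigl(\frac{1}{|Q^{\prime}|}\sum_{v\in
Q^{\prime}}(-1)^{x_{v}}\Bigr)^{\ell}.
\]
If $x$ is balanced, this is at most $(2\eta)^{\ell}\leq4^{-k}\zeta$ by
(\ref{eta}). As $\ell$ is even, all of these Fourier coefficients are
nonnegative, so the most likely value of $b_{z}$ is $0$. That value requires
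the selections to coincide in pairs. Hence every value has probability at most
\begin{equation}
(\ell/|Q^{\prime}|)^{\ell/2}\leq n^{-\ell/4}. \label{atom}
\end{equation}

The totals are independent with mean $(1+o(1))\alpha d$, so each vertex of
$R^{\prime}$ is available with probability $1-o(1)$. Except with probability
$2^{-20n}$, then, at least $\alpha n/2$ vertices are available. Also, by
Markov's inequality, except with probability $2^{-20n}$ the conditional
probability that (P4) fails is at most $2^{-20n}$. We condition from now on on
revealed information with these two properties.

The space $P$ depends only on edges that meet $U$. Conditions (G1)--(G4)
depend only on $P$ and $G-R^{\prime}$, because they concern vectors that
vanish on $R^{\prime}$. All of this has been revealed. So we may assume that
$M$ contains the words of $P$, and fix a good family. The numbers
$\dim K_{M}(T)$ have also been revealed. Let $\mathcal{T}$ be a largest
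subfamily on which this dimension has a constant value $j$; we lose a factor
of at most $k+1$. If $j=k$ there is nothing to prove, so let $s=k-j\geq1$.

\subsection{One trial}

A \emph{trial} uses a sequence $z_{1},\ldots,z_{s}$ of distinct available
vertices, whose hidden vectors $b_{1},\ldots,b_{s}$ are exposed in order. For
$T\in\mathcal{T}$ let
\[
K_{i}(T)=K(T-\{\phi(z_{1}),\ldots,\phi(z_{i})\}).
\]
This space has dimension $k+i$, and is determined by $b_{1},\ldots,b_{i}$.

Every $T\in\mathcal{T}$ \emph{survives} step $0$, with $T_{0}=T$. If $T$ has
survived step $i-1$, it survives step $i$ provided that

\begin{itemize}
\item[(a)] $x\mapsto(Ax)_{z_{i}}$ vanishes on $K_{M}(T_{i-1})$ but not on
$K(T_{i-1})$, and

\item[(b)] every vector of $K_{i}(T)-P$ is balanced.
\end{itemize}

\noindent In that case Lemma \ref{step} gives an independent transversal
$T_{i}$ with $K(T_{i})\subseteq K_{i}(T)$ and $\dim K_{M}(T_{i})=j+i$. The
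trial \emph{succeeds} if some $T$ survives step $s$. Then $\Lambda(T_{s})=M$.

\begin{lemma}
\label{trial}A trial fails with probability at most $2^{-Dd/2}$.
\end{lemma}

\begin{proof}
Consider a far pair $T,T^{\prime}\in\mathcal{T}$, and condition on
$b_{1},\ldots,b_{i-1}$. We examine (b) first. Call a possible value $b$ of
$b_{i}$ \emph{unlucky} if, when $b_{i}=b$, some pair
$(x,x^{\prime})\in K_{i}(T)\times K_{i}(T^{\prime})$ outside
$K_{i-1}(T)\times K_{i-1}(T^{\prime})$ has an unbalanced sum. We claim that if
$G$ satisfies (P4), there are at most $16^{k}J$ unlucky values.

As $T$ is independent whatever the hidden vectors are, for each $b$ there is a
vector $g(b)$ that violates only the element $\phi(z_{i})$ of $T$ when
$b_{i}=b$. In the actual graph $G$, this vector violates $T$ precisely at
$z_{i}$ and on $\supp(b+b_{i})$. So if $b\neq b^{\prime}$ then
$g(b)+g(b^{\prime})$ violates $T$ precisely on $\supp(b+b^{\prime})$, and (G3)
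gives $|g(b)+g(b^{\prime})|>h$. Define $g^{\prime}(b)$ in the same way for
$T^{\prime}$. An unlucky value $b$ is witnessed by a pair
\[
(y+ag(b),\;y^{\prime}+a^{\prime}g^{\prime}(b))
\]
with $y\in K_{i-1}(T)$, $y^{\prime}\in K_{i-1}(T^{\prime})$ and
$(0,0)\neq(a,a^{\prime})\in GF(2)^{2}$. In $G$ its entries violate at most
$|F|+k+2\ell\leq h$ elements of $T^{\ast}$ and $T^{\prime\ast}$ respectively,
so it is exceptional. There are fewer than $16^{k}$ choices of
$(y,y^{\prime},a,a^{\prime})$, and for each choice different values of $b$
give separated pairs. The claim follows.

Next we examine (a). Suppose $T$ and $T^{\prime}$ have survived step $i-1$.
The functional in (a) vanishes on $P$. A uniformly random functional on
$K(T_{i-1})/P$ would satisfy (a) with probability
\[
\pi_{i}=\frac{2^{s-i+1}-1}{2^{k-\dim P}}\geq2^{-(j+i)}\geq2^{-k}.
\]
The joint distribution of the actual functionals for $T$ and $T^{\prime}$ has
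a Fourier coefficient for each class $(x,x^{\prime})$ of
$K(T_{i-1})\times K(T_{i-1}^{\prime})$ modulo $P\times P$, namely
$\pm\mathbb{E}(-1)^{b_{i}\cdot(x+x^{\prime})}$. Let $\nu$ be the number of
nonzero classes that contain no pair with a balanced sum. The coefficients of
the other nonzero classes have total absolute value at most $\zeta$. So (a)
holds for both $T$ and $T^{\prime}$ with probability at most
\begin{equation}
(1+\zeta+\nu)\pi_{i}^{2}. \label{pair}
\end{equation}
By (b), or (G2) if $i=1$, representatives of distinct classes are separated.
Hence (P4) implies $\nu\leq J$. For a single survivor $T$, every vector of
$K(T_{i-1})-P$ is balanced, so the probability of (a) lies between
$(1-\zeta)\pi_{i}$ and $(1+\zeta)\pi_{i}$.

Call step $i$ \emph{regular} for $(T,T^{\prime})$ if there are at most
$16^{k}J$ unlucky values, and $\nu\leq J$ in case both have survived so far.
Regularity is determined by $b_{1},\ldots,b_{i-1}$. An irregular step implies
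that (P4) fails, so one occurs with probability at most $2^{-20n}$. As
$k=O(\ell)$, it follows from (\ref{atom}) that in a regular step $b_{i}$ is
unlucky with probability at most
\begin{equation}
16^{k}Jn^{-\ell/4}\leq\zeta\pi_{i}^{2}(J+2)^{-k}. \label{unlucky}
\end{equation}

Let $\pi=\pi_{1}\cdots\pi_{s}$. By (\ref{ksize}),
$\pi\geq3^{-(1-\varepsilon)n}$; in particular $2^{-20n}\leq\zeta\pi^{2}$. By
(\ref{alpha}) and (G4),
\[
\mu=|\mathcal{T}|\pi\geq2^{(\beta+\alpha)n}/(k+1).
\]
So every $T\in\mathcal{T}$ is far from some $T^{\prime}\in\mathcal{T}$. If (b)
first fails for $T$ at step $i$ then $b_{i}$ is unlucky for this pair, with
$x^{\prime}=0$. Therefore the probability $p_{i}$ that $T$ survives step $i$
satisfies
\[
(1-2\zeta)\pi_{i}(p_{i-1}-2^{-20n})\leq p_{i}\leq(1+\zeta)\pi_{i}p_{i-1}.
\]
We conclude that $p_{s}=(1+O(k\zeta))\pi$.

By (\ref{pair}), both members of a far pair survive step $s$ with probability
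at most $(J+2)^{k}\pi^{2}+2^{-20n}=2^{o(n)}\pi^{2}$. If the pair is clean we
can do better, because $\nu=0$ until an unlucky value occurs. The probability
that both survive and no value is unlucky is at most $(1+\zeta)^{k}\pi^{2}$.
By (\ref{pair}) and (\ref{unlucky}), the probability that both survive, all
steps are regular and a given $b_{i}$ is unlucky is at most $\zeta\pi^{2}$. So
a clean far pair survives with probability at most $(1+O(k\zeta))\pi^{2}$.

Let $Y$ be the number of survivors of step $s$. Then
$\mathbb{E}Y=(1+O(k\zeta))\mu$. Considering clean far pairs, other far pairs
and the remaining pairs in turn, we obtain
\[
\mathbb{E}Y^{2}\leq(1+O(k\zeta))\mu^{2}+2^{-cn/4+o(n)}\mu^{2}+2^{\beta
n+1}\mu.
\]
By Chebyshev's inequality, $Y=0$ with probability
$O(k\zeta)+2^{-\Omega(n)}\leq2^{-Dd/2}$.
\end{proof}

\begin{proof}
[Proof of Proposition \ref{core}]The available vertices provide at least
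$\alpha n/(4Cd)$ disjoint sequences of length $s$. Each trial starts afresh
from $\mathcal{T}$ and depends only on its own hidden vectors, so the trials
are independent. By Lemma \ref{trial}, they all fail with probability at most
$2^{-\alpha Dn/(8C)}=2^{-20n}$. Adding the probabilities of the two events we
excluded when conditioning gives the result.
\end{proof}

\section{The random graph process}
\label{sec:process}

In this section we verify that throughout the process, all sets of the
relevant size are linked. For a time $t$ we write
\[
p=t/N,\qquad d=\min\{np,\,n(1-p),\,\sqrt{n}\},\qquad h=n/\sqrt{d}.
\]
Let $\Gamma_{t}$ be $G_{t}$ if $t\leq N/2$, and its complement otherwise.
Words are taken in $G_{t}$ unless we say otherwise. The graph $G(n,p)$ has
exactly $t$ edges with probability at least $1/(N+1)$. So a property that
fails in $G(n,p)$ with probability $O(n^{-5})$, uniformly in $t$, holds with
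high probability in all the corresponding graphs $G_{t}$ at once.

As usual in hitting time arguments, the vertices of very low degree need
separate attention.

\begin{lemma}
\label{local}There is a constant $C\geq1$ such that with high probability, for
every $t$ with $d\geq0.9\ln n$ there is a set $B\subseteq V$ with these properties.

\begin{enumerate}
\item $\min\{\dl(G_{t})+1,\kappa\}\leq Cd$.

\item If $w(x)\leq h$ then $w(x)\geq d\,|\supp x-B|/C$.

\item No two vertices of $B$ are within distance $4$ in $\Gamma_{t}$. If
$d\geq C\ln n$ then $B=\varnothing$.

\item If $B\neq\varnothing$, $t>N/2$ and $w(x)\leq h$, then $|x|$ is even.

\item If $t\leq\kappa n/2$ then $\dl(G_{t})=\delta(G_{t})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $1\leq|x|=s\leq h$. In $G(n,p)$ the number $w(x)-s$ is binomial, with
parameters $n-s$ and
\[
q_{s}=\frac{1-(1-2p)^{s}}{2}\geq0.4\min\{sd/n,1\}.
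\]
By Chernoff's inequality,
\begin{equation}
0.9(n-s)q_{s}\leq w(x)-s\leq1.1(n-s)q_{s} \label{conc}
\end{equation}
except with probability $2\exp(-\min\{sd,n\}/1500)$. There are at most
$(en/s)^{s}=2^{o(n)}$ such vectors. So for a large constant $C_{0}$ we may
assume that (\ref{conc}) holds in $G_{t}$ for all of them if
$d\geq C_{0}\ln n$, and for those with $s\geq n/\ln^{6}n$ if $d\geq0.9\ln n$.
Notice that (\ref{conc}) and $w(x)\leq h$ imply $w(x)\geq sd/6$.

If $d\geq C_{0}\ln n$, take $B=\varnothing$. Then properties 2--4 hold.
Property 1 is trivial if $d=\sqrt{n}$, and otherwise it follows from
(\ref{conc}) with $s=1$ or $s=2$. If $t\leq\kappa n/2$ then
$\delta(G_{t})\leq np=o(h)$ and $q_{s}\geq1.9p$ for $s\geq2$. So every $x$
with $|x|\geq2$ has $w(x)>1.5np$, which gives property 5.

Now suppose $0.9\ln n\leq d<C_{0}\ln n$. Complementing and reversing the
process does not change its distribution. On either side of $t=N/2$, the
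standard coupling gives $\Gamma^{-}\subseteq\Gamma_{t}\subseteq\Gamma^{+}$ for
all these $t$ with high probability, where $\Gamma^{-}=G(n,0.8\ln n/n)$ and
$\Gamma^{+}=G(n,2C_{0}\ln n/n)$. Let $B$ be the set of vertices of degree at
most $0.008\ln n$ in $\Gamma^{-}$. With high probability $\Gamma^{+}$ has the
following properties.

\begin{itemize}
\item Its maximum degree is $O(\ln n)$.

\item No two vertices of $B$ are within distance $4$, and none lies on a cycle
of length $3$ or $4$.

\item Every set of $s\leq n/\ln^{4}n$ vertices spans at most $3s/2$ edges.
\end{itemize}

\noindent The first follows from Chernoff's inequality. So does the fact that
a given vertex lies in $B$ with probability at most $n^{-3/4}$, even if
boundedly many of its possible edges are ignored. The expected number of paths
and cycles forbidden by the second property is therefore $n^{-1/2+o(1)}$. The
expected number of $s$-sets forbidden by the third is at most
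$(O(\sqrt{s/n}\,\ln^{3/2}n))^{s}$, and these bounds sum to $o(1)$. Properties
1 and 3 follow; for property 1 use a vector with $|x|\leq2$.

Suppose $|x|<n/\ln^{6}n$, and work in $\Gamma_{t}$. Let $X_{0}=\supp x-B$, and
let $X$ consist of the vertices of $\supp x$ within distance $2$ of $X_{0}$.
Then $|X|\leq2|X_{0}|$. Let $Y$ consist of the vertices outside $X$ with at
least two neighbors in $X$. Writing $e(\cdot)$ for numbers of edges, we have
\[
e(X)+e(X,Y)\leq\tfrac{3}{2}|X|+\tfrac{3}{2}|Y|\leq\tfrac{3}{2}|X|+\tfrac
{3}{4}e(X,Y).
\]
Hence $2e(X)+e(X,Y)\leq12|X_{0}|$. Each edge from $X_{0}$ to $V-X-Y$ ends at a
vertex with exactly one neighbor in $\supp x$. So the word of $x$ in
$\Gamma_{t}$ has at least
\begin{equation}
\sum_{v\in X_{0}}(\deg v-12) \label{unique}
\end{equation}
nonzero entries.

Whichever range $|x|$ lies in, $w(x)\leq h$ implies $|x|=o(n/\ln n)$. If
$t>N/2$ and $A_{\Gamma}$ is the adjacency matrix of $\Gamma_{t}$, then
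\begin{equation}
(Ax)_{v}=|x|+x_{v}+(A_{\Gamma}x)_{v}\pmod 2. \label{comp}
\end{equation}
So odd $|x|$ would give $w(x)=n-o(n)$. This proves property 4. For even $|x|$,
(\ref{comp}) shows that the words of $x$ in $G_{t}$ and $\Gamma_{t}$ have the
same support. Property 2 now follows from (\ref{conc}) and (\ref{unique}).

It remains to verify property 5. Here $\Gamma_{t}=G_{t}$. Suppose $x\neq0$ and
$w(x)\leq\delta(G_{t})$. By (\ref{unique}), $|X_{0}|\leq1$. If
$X_{0}=\varnothing$ then $\hat{x}$ is nonzero on the closed neighborhood of
each vertex of $\supp x$, a contradiction. If $X_{0}=\{v\}$ then $\hat{x}$ is
nonzero on the closed neighborhood of $v$, except possibly at common neighbors
of $v$ and vertices of $B\cap\supp x$. There is at most one such vertex of
$B$. It has only one common neighbor with $v$, and it is not adjacent to $v$.
As $\hat{x}$ is nonzero there, we again have the contradiction
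$w(x)\geq\deg v+1$.
\end{proof}

\begin{proposition}
\label{alllinked}Suppose $n$ is large, $d\geq0.9\ln n$ and $G_{t}$ has the
properties of Lemma \ref{local}. Then every set $U$ with
$|U|\leq\min\{\dl(G_{t})+1,\kappa\}$ is $h$-linked, and $\dim P(U)\leq1$.
\end{proposition}

\begin{proof}
Call $v$ \emph{full} in $S$ if $x\mapsto\hat{x}(v)$ maps $P(S)$ onto
$GF(2)^{2}$. If the proposition fails then there is a set $S\supseteq U$ with
$|S|\leq h$, whose set $Z$ of full vertices is nonempty and contains $S-U$.
Indeed, the word of a nonzero vector of $P(U)$ vanishes nowhere on $U$. So if
$\dim P(U)\geq2$ we may take $S=U$. If $U$ is not $h$-linked, take a smallest
$S\supseteq U$ with $\rho(S)<\rho(U)$. Each $v\in S-U$ has
$\rho(S-v)>\rho(S)$. Hence $\dim P(S)-\dim P(S-v)\geq2$, and $v$ is full.

Let $X$ be the union of the supports of the vectors in $P(S)$, and let
$r=|X-B|$. Clearly $Z\subseteq X$. Each $v\in Z\cap B$ has a
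$\Gamma_{t}$-neighbor in $X$, for otherwise $\hat{x}(v)$ would be determined
by $x_{v}$. (If $t>N/2$ this uses property 4 and (\ref{comp}).) By property 3
these neighbors are distinct and lie outside $B$. So $1\leq|Z|\leq2r$.

Some $x\in P(S)$ has $|\supp x-B|\geq r/2$, so property 2 gives
\[
dr/(2C)\leq|S|\leq|U|+2r.
\]
As $|U|\leq Cd$, it follows that $r=O(1)$ and $|U|\geq d/(2C)-2$.

Now choose two independent vectors $x,y\in P(S)$. At a vertex that is not
full, at most two of the words of $x$, $y$ and $x+y$ are nonzero. Therefore
\[
3|U|\leq w(x)+w(y)+w(x+y)\leq2|S|+|Z|\leq2|U|+6r.
\]
This says that $|U|=O(1)$, a contradiction.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{main}]We first prove assertion 2. With high
probability, $\Gamma_{t}$ has at least three isolated vertices whenever
$d<0.9\ln n$. For such $t\leq N/2$ we have $\dl(G_{t})=\delta(G_{t})=0$ and
$u(G_{t})=1$. For such $t>N/2$, three vertices of $G_{t}$ are adjacent to all
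the others. Two of them give a vector with $w(x)=2$, so $\dl(G_{t})\leq1$. Any
two vertices have a common neighbor, and local complementation there reverses
their adjacency. So $u(G_{t})\geq2$.

For all the remaining $t$, with high probability $G_{t}$ satisfies Lemma
\ref{local} and the conclusion of Theorem \ref{lagr}, with the same constant
$C$. Let $H$ be a graph on a set $U$ of
$\min\{\dl(G_{t})+1,\lfloor(1-\varepsilon)\kappa\rfloor\}$ vertices. By
Proposition \ref{alllinked}, $U$ is $h$-linked and $\dim P(U)\leq1$. If
$P(U)=0$, let $M=L(H)$. Otherwise $P(U)$ is spanned by a vector $x$ whose word
vanishes nowhere on $U$. The all-ones vector lies in the column space of
$I+A(H)$ for every graph $H$ \cite{S}, so $H$ also has a word that vanishes
nowhere. Hence some Lagrangian $M$ similar to $L(H)$ contains $\hat{x}|_{U}$.
In either case Theorems \ref{lagr} and \ref{bouchet} tell us that $H$ is a
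vertex-minor of $G_{t}$.

If $t\leq(1-\varepsilon)\kappa n/2$ then
$\dl(G_{t})=\delta(G_{t})\leq(1-\varepsilon)\kappa$. Assertion 1 follows from
Proposition \ref{upper} and assertion 2, applied with $\varepsilon/2$.
\end{proof}

\section{Thresholds and sparse universal graphs}
\label{sec:cons}

The corollaries stated in the introduction now follow quickly.

\begin{proof}
[Proof of Corollary \ref{threshold}]By Theorem \ref{main}, with high
probability $G(n,p)$ is $k$-universal if and only if its minimum degree is at
least $k-1$. Erd\H{o}s and R\'{e}nyi \cite{ER} showed that the probability of
the latter event has the stated limit.
\end{proof}

\begin{proof}
[Proof of Corollary \ref{conj}]With high probability each of the two graphs is
$G_{t}$ for a time with $d\geq\sqrt{n}/2$. Then $B=\varnothing$ in Lemma
\ref{local}, so $\dl(G_{t})+1\geq\sqrt{n}/(2C)$. Apply assertion 2 of Theorem
\ref{main}.
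\end{proof}

\begin{proof}
[Proof of Corollary \ref{edges}]By Proposition \ref{upper}, a $k$-universal
graph with $k\geq3$ has at least $(k-3)^{2}/(2\log_{2}3)$ vertices, each of
degree at least $k-1$. For the converse, fix $\gamma>0$ and let
\[
n=\left\lceil \frac{(1+2\gamma)^{2}k^{2}}{2\log_{2}3}\right\rceil ,\qquad
t=\left\lceil \frac{(1+\gamma)kn}{2}\right\rceil .
\]
With high probability $\delta(G_{t})\geq k$, by Chernoff's inequality. As
$\kappa\geq(1+2\gamma)k$, assertion 1 of Theorem \ref{main} shows that $G_{t}$
is $k$-universal with high probability. Let $\gamma$ tend to $0$.
\end{proof}

We end by noting two limitations. Once $\dl(G_{t})$ reaches $(1-o(1))\kappa$,
Theorem \ref{main} determines $u(G_{t})$ only asymptotically, and we do not
know whether the error is bounded. Also, a trial examines exponentially many
transversals, so the proof does not give an efficient way to find a prescribed
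vertex-minor.

\end{document}
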